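# Chaos in Semiconductor Microcavities under a Constant Pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eleuch and Prasad found numerically that a microcavity containing a quantum well becomes chaotic when its pump is modulated. We prove that the same equations are chaotic with no modulation, for every positive exciton–photon coupling, all positive decay rates and every nonzero exciton interaction. For an open set of detunings and a set of pump amplitudes of positive measure, there is a strange attractor carrying a Sinai–Ruelle–Bowen measure. It is accompanied by period doublings and coexists with a stable steady state. The chaotic parameters are located by explicit asymptotic formulas, and the proof uses no numerical integration.

## I. Introduction

A quantum well in a semiconductor microcavity is one of the simplest nonlinear light–matter systems. A laser drives one cavity mode, this mode exchanges energy with one exciton mode, and the excitons interact with each other. Under a constant pump, the familiar result of this interaction is bistability.

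Eleuch and Prasad [1] added a periodic modulation to the pump. For one set of material parameters, their simulations showed period doubling, quasiperiodicity, chaos and coexisting attractors. Without modulation, their system had a stable fixed point.

Chaos under steady pumping has been found numerically in models with further ingredients. These include polariton Josephson junctions [2,3], coupled spin components [4], and saturation combined with an electrical pump [5]. The closest studies concern two coupled Kerr resonators. Numerical continuation has revealed Shilnikov loops and chaos in that system [6], and pump modulation has been simulated recently [7]. Analytic proofs of chaos in other coupled systems often start from a triple zero eigenvalue [8]. As shown in Sec. III E, this cannot occur at the decay rates of Ref. [1]. We know of no earlier proof of chaos for the exciton–photon equations, with or without modulation.

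In this work we prove that these equations have strange attractors under a constant pump, whatever the material parameters. We first construct a homoclinic loop to a saddle-focus [9] by Melnikov's method [10]. The loop alone does not give an attractor. Its saddle index is below $1/2$, and generic loops of this kind have no stable orbits nearby [11]. We therefore show that the laser can be tuned so that Turaev's transversality condition on the loop [12] fails. We then rescale the return map to the quadratic map, in the spirit of Tatjer's analysis of degenerate tangencies [13], and apply a theorem of Wang and Young [14].

Section II puts the model in a convenient form. Section III states and proves the result, and Sec. IV discusses its scope.

## II. Model

The mean photon and exciton fields obey [1]

$$
\begin{aligned}
\frac{da}{d\tau}&=\varepsilon(1+f\cos\Omega\tau)+gb-(\kappa+i\Delta_a)a,\\
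\frac{db}{d\tau}&=-ga-(\mu+i\Delta_b)b-2i\alpha|b|^2b,\qquad \mu=\gamma/2 .
\end{aligned}\tag{1}
$$

The material parameters $g,\kappa,\gamma,\alpha$ are positive and fixed. Negative $\alpha$ is covered by complex conjugation, which also reverses both detunings. The adjustable parameters are $\Delta_a,\Delta_b,\varepsilon$. We set $f=0$ unless stated otherwise.

Consider a steady state $O=(a_0,b_0)$ with blueshift $U=2\alpha|b_0|^2$. It corresponds to the pump amplitude

$$
\varepsilon=\frac{|b_0|}{g}\left|(\kappa+i\Delta_a)(\mu+i\Delta_b+iU)+g^2\right|. \tag{2}
$$

A common phase rotation of the fields and the pump makes $b_0>0$. We replace $(\Delta_a,\Delta_b,U)$ by three positive parameters $p=(\delta,\omega,d)$:

$$
\Delta_a=\frac{\omega}{\delta},\qquad U=\frac1{2d\delta^2},\qquad \Delta_b=d-3U. \tag{3}
$$

For small $\delta$, this places $O$ near a fold of the bistability curve. Put $c=g^2/d$, $m=2d^2\delta^2/3$, and

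$$
\tau=\delta t,\qquad b=b_0[1-m(x-i\delta d\,y)],\qquad a=a_0-b_0mg\delta A. \tag{4}
$$

With $\rho=x^2+\delta^2d^2y^2$, Eqs. (1) become exactly

$$
\begin{aligned}
\dot x&=y-\delta\mu x-\delta^2(g^2\operatorname{Re}A+d^2y)+my(x-m\rho/2),\\
\dot y&=x-x^2-\delta\mu y+\delta c\operatorname{Im}A-m(y^2/2-x\rho/3),\\
\dot A&=-(\delta\kappa+i\omega)A+x-i\delta d\,y .
\end{aligned}\tag{5}
$$

These equations are regular at $\delta=0$. Their nonlinear terms depend only on $v=(x,y)$.

Apart from the damping terms, the flow preserves the symplectic form $\Theta=\Theta_b+\delta\Theta_a$, where $\Theta_b=dx\wedge dy$ and $\Theta_a=-c\,d\operatorname{Re}A\wedge d\operatorname{Im}A$. Any two solutions $X,Y$ of the variational equation therefore satisfy

$$
\frac{d}{dt}\Theta(X,Y)=-2\delta\,(\mu\Theta_b+\kappa\delta\Theta_a)(X,Y). \tag{6}
$$

At $\delta=0$ the eigenvalues at $O$ are $\pm1$ and $\pm i\omega$. They continue smoothly to $\lambda$, $-\lambda_s$ and $-k\pm i\nu$. An oscillation $A\propto e^{-i\omega t}$ induces $x=i\delta cA/[2(1+\omega^2)]+O(\delta^2)$, which to first order shifts only its frequency. Together with the trace $-2\delta(\kappa+\mu)$, this gives

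$$
\lambda=1+O(\delta),\quad \nu=\omega+O(\delta),\quad k=\delta\kappa+O(\delta^2),\quad \lambda_s-\lambda=2\delta\mu+O(\delta^2). \tag{7}
$$

Thus $O$ is a saddle-focus with small saddle index $k/\lambda$.

In linear eigencoordinates $q=(u,s)\in\mathbb R^2$ and $w\in\mathbb C$,

$$
\dot u=\lambda u+N_u(v),\quad \dot s=-\lambda_ss+N_s(v),\quad \dot w=-(k+i\nu)w+N_w(v), \tag{8}
$$

where the polynomials $N$ vanish to second order. We normalize $w$ so that $w=A$ when $\delta=0$ and $v=0$. At $\delta=0$ the $w$-plane is $v=0$, so

$$
|v|\le K(|q|+\delta|w|).
$$

Here and below, $K$ denotes constants independent of $\delta$. "Smooth" means differentiable to a fixed, sufficiently high order.

## III. Results and discussions

Define

$$
G(\omega)=\frac{6\pi\omega^2}{\sinh\pi\omega}.
$$

This function vanishes at $0$ and $\infty$, and $(\ln G)''=-2/\omega^2+\pi^2/\sinh^2\pi\omega<0$. It therefore has one critical point $\omega_*$, and $G''(\omega_*)<0$. This point solves $2\tanh\pi\omega_*=\pi\omega_*$, so $\omega_*\approx0.61$.

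By a *strange attractor* we mean the support of an ergodic Sinai–Ruelle–Bowen (SRB) measure with two properties. Its Lyapunov exponents have signs $(+,0,-,-)$, and it gives the time averages for a set of initial conditions of positive volume.

**Theorem.** *Fix any $g,\kappa,\gamma,\alpha>0$. For all sufficiently small $\delta>0$ outside a countable set, there is a point $P_\delta=(\Delta_a,\Delta_b,\varepsilon)$ at which Eqs. (1) with $f=0$ have a homoclinic loop to a saddle-focus. As $\delta\to0$,*

$$
\Delta_a\sim\frac{\omega_*}{\delta},\qquad
\Delta_b\sim-\frac{\sinh^2\pi\omega_*}{10\pi^2\omega_*^5}\,\frac{\gamma\Delta_a^2}{g^2},\qquad
\varepsilon^2\sim\frac{2\Delta_a^2|\Delta_b|^3}{27\alpha g^2}. \tag{9}
$$

*Given a positive integer $n_*$, every neighborhood of $P_\delta$ contains a product $\mathcal D\times\mathcal E$ of a nonempty open set of detunings and an interval of pump amplitudes, such that the following hold for each $(\Delta_a,\Delta_b)\in\mathcal D$.*

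1. *For $f=0$ and a set of $\varepsilon\in\mathcal E$ of positive Lebesgue measure, there is a strange attractor.*
2. *For $f=0$, a stable periodic orbit undergoes at least $n_*$ successive period doublings as $\varepsilon$ varies in $\mathcal E$.*
3. *For $\varepsilon$ in a subinterval of $\mathcal E$, the topological entropy is positive for every $\Omega$ and all sufficiently small $|f|$, including $f=0$.*
4. *For $f=0$ and every $\varepsilon\in\mathcal E$, there is also an asymptotically stable steady state.*

The theorem applies in particular to the values $g=1.5$, $\kappa=0.12$, $\gamma=0.015$, $\alpha=10^{-5}$ of Ref. [1]. In the proof, $\omega$ stays near $\omega_*$ and $d$ stays in a compact subset of $(0,\infty)$.

### A. Motion near the steady state

At $\delta=0$, Eqs. (5) conserve $H=y^2/2-x^2/2+x^3/3$. One unstable separatrix of $O$ is

$$
x_0=\tfrac32\operatorname{sech}^2(t/2),\qquad y_0=\dot x_0,\qquad A_0=\int_{-\infty}^te^{-i\omega(t-t')}x_0(t')\,dt'. \tag{10}
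$$

We use the integrals $\int y_0^2\,dt=6/5$ and $\int x_0e^{i\omega t}dt=G/\omega$. Let $\Gamma^-(t)$ be the continuation of this separatrix. It is smooth in $p$, and $|\Gamma^-|\le Ke^{t/2}$ for $t\le0$.

Choose $R$ larger than the supremum of $|w|$ on the orbit (10). Next choose a small $r$, and then $t_0$ such that $|q|<r/2$ on that orbit for $|t|\ge t_0$. Because $k\to0$, we need estimates that are uniform in $\delta$.

**Lemma 1.** *Let $\delta>0$ be small.*

*(a) For any $|s(t_0)|\le r$ and $|w(t_0)|\le R$, there is a solution in the stable manifold $W^s$ such that, for $t\ge t_0$,*

$$
|w|\le Ke^{-kt},\qquad |q|\le K(e^{-t/2}+\delta^2e^{-2kt}). \tag{11}
$$

*(b) Along it, every variational solution $Y$ tangent to $W^s$ has a limit $Y_\infty=\lim_{t\to\infty}e^{(k+i\nu)t}Y_w$. If $Y_s(t_0)=O(\delta)$ and $Y_w(t_0)=O(1)$, then*

$$
|Y_w|\le Ke^{-kt},\quad |Y_q|\le K(\delta e^{-t/2}+\delta^2e^{-2kt}),\quad Y_\infty=e^{i\nu t_0}Y_w(t_0)+O(\delta). \tag{12}
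$$

*(c) For each $\chi\in\mathbb C$ there is a variational solution $Y^\chi$ along $\Gamma^-$ with $Y^\chi_u(-t_0)=0$, $Y^\chi_w(-t_0)=\chi e^{i\omega t_0}$, and*

$$
|Y^\chi_w|+|Y^\chi_q|/\delta\le K|\chi|e^{-kt}\qquad(t\le t_0). \tag{13}
$$

*Proof.* For (a), measure time from $t_0$. Write Eqs. (8) by variation of constants, integrating $s,w$ from $0$ and $u$ from $+\infty$. Put $\phi=e^{-t/2}+\delta e^{-kt}$ and use the norm $\sup|q|/\phi+\sup e^{kt}|w|$.

On the set $|q|\le2r\phi$, $|w|\le2Re^{-kt}$, we have $|v|\le K(re^{-t/2}+R\delta e^{-kt})$. Since $\delta^2/k=O(\delta)$,

$$
\sup|v|+\int_0^\infty e^{kt}|v|\phi\,dt\le K(r+R\delta),\qquad
\sup\frac{|v|^2}{\phi}+\int_0^\infty e^{kt}|v|^2dt\le K(r^2+R^2\delta).
$$

These constants do not depend on $r$ or $R$. The integral operators for $u$ and $s$ map $\phi$ to $O(\phi)$. The equations therefore define a contraction of this set when $r$ and $\delta$ are small. Inserting the bound on $|v|^2$ once more gives (11).

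For (b), differentiate the integral equations with respect to the initial data. The linearized operator contracts in the same norm, so the integral defining $Y_\infty$ converges. It also contracts when $\phi$ is replaced by $\delta e^{-kt}$, because $\sup|v|$ and $\delta\int|v|\,dt$ are small. The stated data thus give $|Y_v|\le K\delta e^{-kt}$. One more substitution, using $\int|v|\,dt\le K$, gives (12).

For (c), use this second norm on $t\le-t_0$. Integrate $Y_u,Y_w$ from $-t_0$ and $Y_s$ from $-\infty$. The operator contracts for the same reason. The bound extends to $[-t_0,t_0]$ by Gronwall's inequality, since $A$ acts on $v$ only at order $\delta$. ∎

At $\delta=0$ the plane $v=0$ is normally hyperbolic. By Fenichel's theory [15], its local center-stable and center-unstable manifolds and its strong stable fibers continue smoothly in $p$ through $\delta=0$. The solutions in (a) lie on the center-stable manifold, and those in (c) are tangent to the center-unstable manifold. Their values at any fixed time are therefore smooth in $p$, including at $\delta=0$. There $Y^\chi_v=0$ and $Y^\chi_A=\chi e^{-i\omega t}$.

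### B. The homoclinic loop

Let $\Gamma^+$ be the solution from Lemma 1(a) that has the same $s$ and $w$ as $\Gamma^-$ at $t_0$. Define

$$
\sigma=H(\Gamma^-(t_0))-H(\Gamma^+(t_0)).
$$

Since $\partial H/\partial u\ne0$ there, $\sigma$ is a smooth measure of the distance from $\Gamma^-$ to $W^s$. Equations (5) give

$$
\dot H=\delta\left[cy\operatorname{Im}A-\mu(y^2-x^2+x^3)\right]+O(\delta^2|v|). \tag{14}
$$

Integrate along $\Gamma^-$ up to $t_0$, and then along $\Gamma^+$ up to $t_1=\delta^{-1/2}$. By (11), $H(t_1)=O(\delta^2)$. Also $|\dot H|/\delta$ is bounded by $Ke^{-|t|/2}$, plus $K\delta$ for $t>0$. Since $\delta t_1\to0$, dominated convergence applies.

On the orbit (10) we have $\int(x_0^3-x_0^2)\,dt=\int y_0^2\,dt$, and

$$
\int y_0\operatorname{Im}A_0\,dt=\omega\int x_0\operatorname{Re}A_0\,dt=\frac\omega2\lim_{t\to\infty}|A_0|^2=\frac{G^2}{2\omega}.
$$

Hence the smooth function $\sigma/\delta$ takes at $\delta=0$ the value

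$$
M=\frac{g^2G^2}{2\omega d}-\frac{12\mu}{5}. \tag{15}
$$

The first term is the gain in $H$ from exciting the photon mode. The second is the loss from exciton decay. Because $d$ is free, they can be balanced however weak the coupling is. The implicit function theorem gives a smooth surface of homoclinic loops $\Gamma$:

$$
d=d(\delta,\omega),\qquad d(0,\omega)=\frac{5g^2G^2}{24\mu\omega}. \tag{16}
$$

We need three properties of these loops.

*The pump amplitude splits the loop at nonzero speed.* At fixed detunings, Eq. (3) makes $p$ move along $\delta\partial_\delta+\omega\partial_\omega-2d(1+m)^{-1}\partial_d$. On the surface (16), the derivative of $\sigma/\delta$ in this direction tends to

$$
\frac{12\mu}{5}\left(1+\frac{2\omega G'}{G}\right),
$$

which is nonzero near $\omega_*$. Along this direction $U=(d-\Delta_b)/3$ changes at nonzero speed. Moreover $\partial\varepsilon/\partial U\neq0$. Otherwise the tangent to the curve of steady states would lie in the kernel of the Jacobian, contrary to (7). Thus $\partial\sigma/\partial\varepsilon\ne0$.

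*The loop returns along the $w$-plane.* We have

$$
\lim_{t\to\infty}e^{(k+i\nu)t}w=\int_{-\infty}^\infty e^{(k+i\nu)t}N_w(v)\,dt.
$$

By (11), the slowly decaying tail contributes $O(\delta^2/k)$. The integral therefore tends to its value $G/\omega$ at $\delta=0$. So the velocity $X=\dot\Gamma$ has $X_\infty\neq0$.

*The space $E^{ue}$ spanned by $X$ and the $Y^\chi$ is transverse to $W^s$.* This three-dimensional space consists of the variational solutions that are $O(e^{|t|/2})$ as $t\to-\infty$. Continue $Y^\chi$ beyond $t_0$ by the solution tangent to $W^s$ that has the same $s$ and $w$ components at $t_0$. Let $J(\chi)$ be the drop of $E=dH(Y^\chi)$ at $t_0$. It vanishes exactly when $Y^\chi$ is tangent to $W^s$.

The remainder in (14) is $\delta^2$ times a polynomial vanishing to second order at $O$. Linearizing (14) and using (12) and (13) gives

$$
\dot E=\delta c\,y\operatorname{Im}Y^\chi_A+O(\delta^2|\Gamma|e^{-kt}),\qquad E(t_1)=O(\delta^2). \tag{17}
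$$

The same integration as before yields

$$
J(\chi)/\delta\to c\int y_0\operatorname{Im}(\chi e^{-i\omega t})\,dt=cG\operatorname{Re}\chi .
$$

This proves transversality. The intersection $E^{ue}\cap TW^s$ is spanned by $X$ and $Y=Y^\chi$, where $\chi=i-J(i)/J(1)$. This $\chi$ is smooth in $(\delta,\omega)$ and tends to $i$.

### C. Tuning the loop to a degeneracy

Turaev's condition [12] requires $E^{ue}$ to be transverse to the strong stable fibers. Here it reads $C\ne0$, where

$$
C=\operatorname{Im}(\overline{X_\infty}\,Y_\infty).
$$

We compute $C$ from Eq. (6), which gives

$$
\frac{d}{dt}\left[e^{2kt}\Theta(X,Y)\right]=2e^{2kt}B(X,Y),\qquad B=(k-\delta\mu)\Theta_b+\delta(k-\delta\kappa)\Theta_a. \tag{18}
$$

The bracket tends to $0$ as $t\to-\infty$. It tends to $[-\delta c+O(\delta^2)]C$ as $t\to+\infty$.

Applying (18) at $O$ to two solutions in the $w$-plane shows that $B$ vanishes on that plane. By (7), its two coefficients are $O(\delta)$ and $O(\delta^3)$. By (8), $X$ obeys the bounds (11). For $t>0$ it follows that

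$$
\delta^{-2}e^{2kt}|B(X,Y)|\le Ke^{kt}(|X_q|+|Y_q|)\le K(e^{-t/4}+\delta^2e^{-kt}).
$$

The last term has integral $O(\delta)$. For $t<0$, Eq. (13) bounds the left side by $Ke^{t/4}$. We may therefore take the limit $\delta\to0$ under the integral.

At fixed $t$, $\Theta_b(X,Y)=E+O(\delta^2)$. Equation (17) then gives

$$
\delta^{-2}B(X,Y)\to(\kappa-\mu)\,c\int_{-\infty}^ty_0(t')\cos\omega t'\,dt'.
$$

Since $y_0$ is odd, the inner integral vanishes at both ends of the real line. Its integral over $t$ is $-\int ty_0\cos\omega t\,dt$. This equals $G'(\omega)$, because $\int y_0\sin\omega t\,dt=-G$. Therefore

$$
\lim_{\delta\to0}C/\delta=-(2\kappa-\gamma)\,G'(\omega). \tag{19}
$$

**Case I: $2\kappa\ne\gamma$.** Let $V$ be tangent to the strong stable fiber at $\Gamma(t_0)$, with $V_s=1$. The quantity

$$
D=\operatorname{Im}\left[\overline{(X_w-X_sV_w)}\,(Y_w-Y_sV_w)\right]_{t=t_0}
$$

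is smooth through $\delta=0$. Since $V_\infty=0$, the last estimate in (12) gives $C=[1+O(\delta)]D$. Thus $D/\delta$ is smooth and has the limit (19). As $G''(\omega_*)\ne0$, there is a smooth curve $\omega(\delta)$ with $\omega(0)=\omega_*$ on which $C$ vanishes and across which it changes sign.

**Case II: $2\kappa=\gamma$.** Now $B=(k-\delta\kappa)\Theta$. On the $w$-plane $B$ vanishes and $\Theta$ does not. Hence $k=\delta\kappa$ and $B\equiv0$, so $C=0$ for every loop. We take $\omega(\delta)=\omega_*$.

In both cases, let $P_\delta$ be the resulting parameter point. Equations (2), (3) and (16) give (9).

We now exclude resonances. Along the curve $\omega(\delta)$, the smooth functions $\rho_1=k/\lambda$ and $\rho_2=\lambda_s/\lambda-1$ vanish at $\delta=0$, with derivatives $\kappa$ and $2\mu$. Suppose one eigenvalue is a sum of two or more eigenvalues. Taking real parts gives

$$
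n_0=n_1\rho_1+n_2\rho_2
$$

with integer coefficients, where $n_2\ge-1$ and $(n_1,n_2)\ne(0,0)$. Also $n_1\ge0$, since a nonreal eigenvalue is not a sum of real ones.

If $n_2\ge0$, the right side is strictly increasing in $\delta$ on a fixed interval $(0,\delta_0)$. If $n_2=-1$, then $n_0\ge1$, so $n_1\ge1/\rho_1(\delta_0)$. For small $\delta_0$ the right side is again strictly increasing. Each resonance thus occurs for at most one $\delta$. We discard these countably many values and fix one of the others.

### D. The return map

A smooth family of vector fields near a hyperbolic nonresonant equilibrium can be linearized with any prescribed finite smoothness, jointly in the variables and parameters [16]. We keep the names $u$ and $z=(s,w)$ for such coordinates, chosen tangent to the old ones. The local flow is $(e^{\lambda t}u,e^{\Lambda t}z)$, where

$$
\Lambda(s,w)=(-\lambda_ss,\,-(k+i\nu)w).
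$$

Rescale $u$ so that the loop leaves through the section $u=1$. After a fixed time $t_2$, the point $(1,z)$ is back in the chart, at $(F(z,p),Z(z,p))$. From now on we write $\sigma=F(0,p)$, which changes $\sigma$ by a nonvanishing smooth factor.

On the unstable axis, $E^{ue}$ is the space $s=0$. By Sec. III B, the real linear form $\ell=\partial_wF(0,p)$ is therefore nonzero. Choose a second real form $\ell_2$ independent of it, and use on the section the coordinates

$$
\zeta=(F(z,p),\ \ell_2(w),\ s).
$$

Write $\partial_j=\partial/\partial\zeta_j$. On a loop, $\partial_2$ is a nonzero multiple of $Y$ modulo $X$.

Let $\Phi(\zeta,T,p)$ be the $\zeta$-coordinates of $e^{\Lambda T}Z$, with $T$ treated as an independent variable. The first return map is $\Phi$ evaluated at $T=-\lambda^{-1}\ln\zeta_1$. Put $\eta=e^{-kT}$ and $h=e^{-\lambda T}$. We have $h\le\eta^4$ because $\delta$ is small. Since $\lambda_s>\lambda$,

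$$
\Phi=(\sigma,0,0)+O(\eta),\qquad \Phi_3=O(h). \tag{20}
$$

Derivatives obey the same bounds, with an extra factor $T$ for each derivative in $p$. All estimates now refer to $T\to\infty$, and constants may depend on the chosen $\delta$.

**Lemma 2.** *There are parameter points converging to $P_\delta$ with the following property. Fix the detunings at the $n$th point and vary only $\varepsilon$. In suitable coordinates $\xi$, and with a smooth reparametrization $\beta$ of $\varepsilon$, the return maps converge as $n\to\infty$ to*

$$
\xi\mapsto\left(\beta-\xi_1^2+\xi_3/100,\ 0,\ 0\right). \tag{21}
$$

*The convergence is in $C^3$, jointly in $(\xi,\beta)$, on every compact set.*

*Proof.* First keep $\delta$ fixed and use $(\sigma,\omega)$ as parameters. For large $T$, Eq. (20) and the contraction principle give a solution $(\zeta,\sigma)=O(\eta)$ of

$$
\Phi=\zeta,\qquad \zeta_1=h.
$$

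This is a fixed point of the return map. It depends smoothly on $(T,\omega)$, and its $T$-derivative is $O(\eta)$. At this point

$$
\eta^{-1}\partial_T\Phi_1=\ell(e^{-i\nu T}X_w)+o(1), \tag{22}
$$

in $C^1$ with respect to $T$ and uniformly in $\omega$. Here $X_w=-(k+i\nu)Z_w\ne0$, and the main term is evaluated on the loop.

The main term is a nonzero sinusoid. Taking every second zero gives continuous functions $T_n(\omega)\to\infty$ at which $\partial_T\Phi_1=0$ and along which $e^{-i\nu T_n}$ converges uniformly.

Define $L(z)=\lim_n\ell(e^{-i\nu T_n}w)$. This form is nonzero and annihilates $X$. It is therefore a nonvanishing continuous multiple of $\operatorname{Im}(\overline{X_w}w)$. Moreover

$$
\eta^{-1}\partial_j\Phi_1\to L(\partial_jZ),
$$

and $L(\partial_2Z)$ is a nonvanishing continuous multiple of $C$.

In Case I, $C$ changes sign. The intermediate value theorem gives $\omega_n\to\omega(\delta)$ at which $\partial_2\Phi_1=0$ exactly. In Case II, take $\omega_n=\omega_*$. In both cases the limits

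$$
c_1=\lim\eta^{-1}\partial_T^2\Phi_1,\qquad c_2=\lim\eta^{-1}\partial_T\Phi_2,\qquad c_3=\lim\eta^{-1}\partial_3\Phi_1
$$

are nonzero. For $c_1$, this holds because the zeros in (22) are simple. For $c_2$, it holds because $\ell$ and $\ell_2$ are independent. For $c_3$, the vectors $X,\partial_2Z,\partial_3Z$ span the $z$-space, and $L$ annihilates the first two when $C=0$.

Let $\zeta^*$ and $\sigma^*$ be the values at the $n$th fixed point, and freeze $h$ and $\eta$ there. Now vary only $\varepsilon$, and set

$$
\zeta-\zeta^*=\left(\frac{h^2}{\eta}\xi_1,\ \frac{h}{\eta^{1/2}}\xi_2,\ \frac{h^2}{\eta^2}\xi_3\right),\qquad \sigma-\sigma^*=\frac{h^2}{\eta}\beta. \tag{23}
$$

Since $\partial\sigma/\partial\varepsilon\ne0$, the parameters change by $\Delta p=O(h^2/\eta)$. Also $|\Delta\zeta|=O(h\eta^{-1/2})$, and

$$
\theta=T-T_n=-\frac{h}{\lambda\eta}\,[\xi_1+o(1)].
$$

Taylor's formula gives

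$$
\begin{aligned}
\Phi_1-h={}&\sigma-\sigma^*+\tfrac12\partial_T^2\Phi_1\,\theta^2+\partial_2\Phi_1\,\Delta\zeta_2+\partial_3\Phi_1\,\Delta\zeta_3\\
&+\eta\,O\!\left(|\Delta\zeta_1|+T|\Delta p|+|\Delta\zeta|^2+|\Delta\zeta||\theta|+|\theta|^3\right).
\end{aligned}
$$

After division by $h^2/\eta$, the five remainders have orders $\eta$, $T\eta$, $\eta$, $\eta^{1/2}$ and $h/\eta$. All tend to zero.

By (20), $\Phi_2$ changes by $O(h)$ and $\Phi_3$ by $O(h^2/\eta)$. In the units (23), these changes are $O(\eta^{1/2})$ and $O(\eta)$. The integral form of the remainders gives the same bounds for derivatives in $(\xi,\beta)$ through third order. The rescaled map is therefore

$$
\xi\mapsto\left(\beta+\frac{c_1}{2\lambda^2}\xi_1^2+Q_{12}\xi_2+c_3\xi_3,\ 0,\ 0\right)+o(1), \tag{24}
$$

where $Q$ is its Jacobian matrix at $\xi=0$, $\beta=0$. In Case I, $Q_{12}=0$.

In Case II, Eqs. (20) and (23) and the equality $\partial_T\Phi_1=0$ give

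$$
Q_{13}=O(1),\qquad Q_{21}=-[c_2/\lambda+o(1)]\,\eta^{1/2}.
$$

All remaining entries other than $Q_{12}$ are $O(\eta)$. The sum of the principal $2\times2$ minors of $Q$ is thus $-Q_{12}Q_{21}+O(\eta)$.

We compute the same sum from the multipliers. By (6), one period of the flow multiplies $\Theta$ by $S=e^{-2k(T_n+t_2)}=O(\eta^2)$. The four Floquet multipliers therefore form pairs with product $S$, as in Dressler's pairing rule [17]. One multiplier is $1$, so the eigenvalues of $Q$ are $S$ and a pair with product $S$. The sum of minors is then

$$
S+S(\operatorname{tr}Q-S)=O(\eta^2).
$$

Comparing the two expressions gives $Q_{12}=O(\eta^{1/2})$.

In both cases $Q_{12}\to0$. Constant rescalings of $\xi_1,\xi_3,\beta$ turn (24) into (21). ∎

### E. Chaotic and regular attractors

*Strange attractors.* We use the following theorem of Wang and Young [14]. Let $I$ be an interval, $\mathbb D$ a disk, and $\Psi_\beta:I\times\mathbb D\to\operatorname{int}I$ a $C^3$ family. Put $\psi_\beta=\Psi_\beta(\cdot,0)$. Assume that at some $\beta_*$:

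- $\psi_{\beta_*}$ is a Misiurewicz map. It suffices that it have negative Schwarzian derivative, nondegenerate critical points, only repelling cycles, and critical orbits that stay away from the critical set.
- Each critical value moves, as $\beta$ varies, with nonzero speed relative to the continuation of the point with the same itinerary.
- The derivative of $\Psi_{\beta_*}$ along $\mathbb D$ is nonzero at each critical point.

Then every family of embeddings of $I\times\mathbb D$ into itself that is sufficiently $C^3$-close to $(\Psi_\beta,0)$ has an SRB measure with a positive Lyapunov exponent, for a set of $\beta$ of positive measure.

For the map (21), take $I=[-1.7,1.7]$ and the unit disk. Let $\beta_*\approx1.544$ be the real root of $\beta^3-2\beta^2+2\beta-2=0$. Near this value, $\Psi_\beta$ maps into the interior of $I$.

The map $\psi_\beta=\beta-\xi_1^2$ has the fixed point $\xi_+=(\sqrt{1+4\beta}-1)/2$, which is repelling at $\beta_*$. There the critical orbit is $0\mapsto\beta_*\mapsto-\xi_+\mapsto\xi_+$. The first assumption follows from the negative Schwarzian derivative and Singer's theorem [18]. The second holds because

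$$
\frac{d}{d\beta}\left[\psi_\beta^2(0)+\xi_+\right]=1-2\beta+(1+4\beta)^{-1/2}<0
$$

at $\beta_*$. The third holds because of the term $\xi_3/100$.

First return maps are embeddings, so the theorem applies for large $n$. These maps also contract all two-dimensional areas, since the limit (21) has rank one. An ergodic component of the SRB measure therefore has one positive and two negative exponents. Its basin has positive volume by absolute continuity of the stable foliation [19]. The return time is bounded, so suspension gives a strange attractor of the flow.

Now fix a large $n$. The required $C^3$-closeness survives small changes of both detunings. This gives the open set $\mathcal D$ and proves statement 1.

*Period doubling.* The quadratic family has an infinite sequence of nondegenerate period doublings [18,20]. Any finite part of this sequence persists under $C^3$-small perturbations of (21), because the other two multipliers are zero. Taking $n$ large enough proves statement 2.

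*Weak modulation.* Take $\beta$ near $6$ and the box $|\xi_1|\le4$, $(\xi_2,\xi_3)\in\mathbb D$. The first component of (21) exceeds $4$ at $|\xi_1|=1$ and is below $-4$ at $|\xi_1|=4$. Consider any curve crossing the box from $\xi_1=-4$ to $\xi_1=4$. In each of the two slabs $1\le\pm\xi_1\le4$, it contains an arc whose image crosses the box again. Nested arcs then realize every infinite sequence of visits to the slabs.

For $f\ne0$, the return map also depends on the phase of the pump. Its $\xi$-components change by $O(f)$, uniformly in that phase and in $\Omega$, so the same argument applies. The return map has entropy at least $\ln2$, and return times are bounded. This proves statement 3.

*A coexisting steady state.* By (2), a steady state with blueshift $jU$ has the same pump amplitude as $O$ when

$$
j\left|\mu+i(\Delta_b+jU)+\frac{g^2}{\kappa+i\Delta_a}\right|^2
$$

equals its value at $j=1$. After division by $U^2$, this equation tends to $j(j-3)^2=4$ as $\delta\to0$. The simple root $j=4$ persists.

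Put $\tilde\Delta=\Delta_b+2jU\sim5U$. In the time $\tau$, the eigenvalues $\varsigma$ of this state solve

$$
(\varsigma+\mu+i\tilde\Delta+\varphi_+)(\varsigma+\mu-i\tilde\Delta+\varphi_-)=j^2U^2,\qquad \varphi_\pm=\frac{g^2}{\varsigma+\kappa\pm i\Delta_a}. \tag{25}
$$

Suppose $\operatorname{Re}\varsigma\ge0$. Then $|\varphi_\pm|\le g^2/\kappa$, and (25) gives

$$
\varsigma=-\mu\pm i(\tilde\Delta^2-j^2U^2)^{1/2}+O(|\varphi_+|+|\varphi_-|).
$$

Thus $|\varsigma|\sim3U\gg\Delta_a$, so $\varphi_\pm\to0$ and $\operatorname{Re}\varsigma\to-\mu$. This is a contradiction. Statement 4 follows, and the theorem is proved. ∎

Equation (25) also shows why the triple-zero method [8] is unavailable. Clearing denominators gives the monic characteristic polynomial of any steady state. Its coefficient of $\varsigma$, minus $2\kappa$ times its coefficient of $\varsigma^2$, equals

$$
-2(\kappa-\mu)(\kappa^2+\Delta_a^2+g^2)-8\kappa^2\mu .
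$$

This is negative whenever $2\kappa\ge\gamma$, as in Ref. [1]. The two coefficients therefore cannot both vanish.

## IV. Conclusion

We have proved that one cavity mode and one interacting exciton mode sustain chaos under a constant pump. The chaos simulated in Ref. [1] required a modulation and concerned one set of material parameters. Here no modulation is needed, and there is no threshold in the coupling or the decay rates. The strange attractors attract sets of positive volume, occur for pump amplitudes of positive measure, and coexist with a stable steady state.

The construction uses two large, independently tuned detunings, and the pump windows it produces are narrow. It is a result about the mean-field equations (1), and for a given sample the parameters (9) may lie beyond the range where those equations are accurate. It does not settle the dynamics at the detunings $\Delta_a=\Delta_b\in\{0,\pm g\}$ of Ref. [1], including the quasiperiodic route and riddled basin reported there.
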